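\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\title[A congruence test for stationary AF-algebras]{A congruence test for
isomorphism of stationary AF-algebras and their ordered dimension groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A primitive integer matrix determines a stationary Bratteli diagram, and with
it a stable AF-algebra. Bratteli, Jorgensen, Kim and Roush showed that an
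algorithm can tell whether two such algebras are isomorphic. We give a short,
self-contained proof. After a comparison of eigenvalues, the question becomes
whether one explicit finite group has an element satisfying certain rank
conditions and determinant congruences. The matrices may be singular.
\end{abstract}
\maketitle

\section*{Introduction}

In \cite{BJKR01}, Bratteli, Jorgensen, Kim and Roush proved that isomorphism is
decidable for the stable AF-algebras whose diagrams repeat one primitive
incidence matrix at every level. Matrices giving isomorphic algebras are called
$C^*$-equivalent \cite{BJKR00}. Our purpose is to prove their theorem more
simply and in its full generality. It appears below as Theorem~\ref{main}, and
the algorithm is listed in Section~\ref{Alg}. Decidability means here that one
procedure halts with the correct answer on every pair of matrices.

The diagrams go back to \cite{Bra72}, and Elliott's classification \cite{Ell76}
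turns the problem into one about ordered abelian groups. The stronger relation
of shift equivalence was decided by Kim and Roush \cite{KiRo88}. More recently
Sabitova has classified the underlying unordered groups \cite{Sab22}, and has
given algorithms for their isomorphisms when the characteristic polynomial is
irreducible, with a further hypothesis in composite dimension \cite{Sab25}.

The proof in \cite{BJKR01} starts from a description of isomorphisms by
$p$-adic limits of matrix powers. It finds an auxiliary rational map between
the two spaces, and then studies an algebra of endomorphisms through a
filtration, its radical and its simple quotients. A system of congruences is
carried through each of these reductions. The moduli are then altered, and the
system is solved over rings in which eigenvalues have been inverted, with the
help of algorithms for class groups and units.

Our approach avoids transporting congruences at all. The candidates for an
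isomorphism form a lattice $L$ of integer matrices, cut out by linear
equations. For a suitable integer $m$, a matrix $J\in L$ is an isomorphism
exactly when $\det J$ divides a power of $m$ and $J$ passes a rank test modulo
the primes dividing $m$. The rank test is unaffected by adding multiples of
$m$ to $J$. We show that if the determinants of the diagonal blocks of $J$ are
acceptable modulo $m^{3N}$, where $N$ is the size of $J$, then such an addition
makes them acceptable exactly. It therefore suffices to inspect the finite
group $L/m^{3N}L$. The $p$-adic limits of matrices, the auxiliary map, the
endomorphism algebra and its radical, the change of moduli and the localized
coefficient rings are all dispensed with.

Three ideas come from the earlier work and are proved afresh here. The
subspaces defining $L$ are those of \cite[Definition 5.3]{BJKR01}, which rests
on \cite[Theorems 6 and 7]{BJKR00}. That the diagonal blocks are arbitrary
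matrices over subfields is the point of \cite[Propositions 5.4 and
5.5]{BJKR01}. The cyclic perturbation in Lemma~\ref{lift} is taken from the
proof of \cite[Lemma 5.1]{BJKR01}.

Section~\ref{Red} removes singularity, Section~\ref{Typ} establishes the rank
test, Section~\ref{Blo} introduces the blocks, and Section~\ref{Dec} proves the
theorem. Besides Elliott's theorem and Perron--Frobenius theory, we use the
basic ideal theory of number fields, including finiteness of the class number
and Dirichlet's unit theorem \cite[Chapter I]{Neu99}. We take for granted that
splitting fields, Galois groups, subfields, rings of integers and prime
factorizations can be computed, and that linear systems over $\Z$ and over
number fields can be solved; see \cite{Len92,PoZa97}.

\section{Passage to nonsingular integer matrices}\label{Red}

Let $A$ be a primitive $n\times n$ matrix, that is, a nonnegative integer
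matrix with a strictly positive power. Its dimension group is the ordered
inductive limit of
\[
\Z^n\xrightarrow{\ A\ }\Z^n\xrightarrow{\ A\ }\Z^n\longrightarrow\cdots,
\]
each term being ordered coordinatewise. This is the ordered $K_0$-group of the
associated algebra. Elliott's theorem says that two stable AF-algebras are
isomorphic if and only if their ordered $K_0$-groups are \cite{Ell76,Eff81}.

By the Perron--Frobenius theorem, $A$ has an algebraically simple eigenvalue
$\lambda_A>0$, with strictly positive left and right eigenvectors $v_A$ and
$w_A$, such that $\lambda_A^{-k}A^k\to w_Av_A$. If $v_Ax>0$, then $A^kx$ is
therefore strictly positive for large $k$. Conversely, if $A^kx$ is nonnegative
and nonzero, then $v_Ax=\lambda_A^{-k}v_AA^kx>0$. So $x\in\Z^n$ represents a
nonzero positive element if and only if $v_Ax>0$.

Put $W=\Z^n\cap A^n\Q^n$. Then $A$ maps $W$ injectively into itself, and
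$A^n\Z^n\subseteq W$, so replacing $\Z^n$ by $W$ leaves the limit unchanged. In
a basis of $W$, the restriction of $A$ is a nonsingular integer matrix. It has
$\lambda_A$ as a simple eigenvalue, with left eigenvector $v_A|_W$. This
reduction is standard; compare \cite[Lemma 2.1]{BJKR01}.

We apply it to both given matrices, and keep the names $A,v_A,B,v_B$ for the
results. The new sizes are the ranks of the two groups, so we may assume that
both equal $N$. The dimension group of $A$ is now
\[
G(A)=\bigcup_{k\ge0}A^{-k}\Z^N\subseteq\Q^N,\qquad g>0\iff v_Ag>0,
\]
and similarly for $B$. Call $J\in M_N(\Z)$ a \emph{solution} if
\[
JG(A)=G(B)\qquad\text{and}\qquad v_BJ\in\R v_A.
\]

\begin{lemma}\label{sol}
The ordered groups $G(A)$ and $G(B)$ are isomorphic if and only if a solution
exists.
\end{lemma}

\begin{proof}
A group isomorphism is given by a matrix $J\in\mathrm{GL}_N(\Q)$. It is an
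order isomorphism if and only if $v_A$ and $v_BJ$ are positive on the same
rational vectors. By density, this means that $v_BJ=\mu v_A$ with $\mu>0$.
Replacing $J$ by $-J$ changes the sign of $\mu$. Replacing $J$ by $B^kJ$
multiplies $\mu$ by $\lambda_B^k$, and for large $k$ gives an integer matrix,
since the columns of $J$ lie in $G(B)$.
\end{proof}

\section{Eigenvalue types and characterization of $J$}\label{Typ}

Let $K\subset\mathbb{C}$ be the field generated by the eigenvalues of $A$ and
$B$, with ring of integers $\OO$ and Galois group $\Gamma$ over $\Q$. The letter
$\p$ denotes a nonzero prime ideal of $\OO$. Let $\Omega$ be the disjoint union
of $\Gamma$ and the set of all $\p$. The group $\Gamma$ acts on $\Omega$, the
action on itself being left multiplication. It acts on vectors and matrices
entrywise.

\begin{definition}
The \emph{type} of an eigenvalue $\lambda$ of $A$ is the finite set
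\[
\{\p:\lambda\in\p\}\cup\{\sigma\in\Gamma:\lambda\ne\sigma\lambda_A\}
\subset\Omega .
\]
Let $E_T(A)\subseteq K^N$ be the sum of the generalized eigenspaces of the
eigenvalues of type $T$. For $\omega\in\Omega$ put
$V_\omega(A)=\bigoplus_{T\ni\omega}E_T(A)$. Make the same definitions for $B$,
using $\lambda_B$, and set
\[
L=\{J\in M_N(\Z):JV_\omega(A)\subseteq V_\omega(B)
\text{ for all }\omega\in\Omega\}.
\]
\end{definition}

If $\lambda$ has type $T$, then $\sigma\lambda$ has type $\sigma T$. Thus
$\sigma E_T(A)=E_{\sigma T}(A)$ and
$\sigma V_\omega(A)=V_{\sigma\omega}(A)$. Since $\lambda_A$ is simple, the
space $V_{\mathrm{id}}(A)$ is the hyperplane $\ker v_A$. For a rational matrix
$J$, the inclusions indexed by $\omega\in\Gamma$ are conjugate to one another,
so each of them says that $v_BJ\in\R v_A$.

The remaining spaces are
\begin{equation}\label{stable}
V_\p(A)=\{x\in K^N:A^kx\to0\ \ \p\text{-adically as }k\to\infty\}.
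\end{equation}
Indeed, on the generalized eigenspace of $\lambda$ we have
$A^k=\sum_{j<N}\binom kj\lambda^{k-j}(A-\lambda)^j$ for all $k\in\Z$. If
$\lambda\in\p$, this tends to $0$. If $\lambda\notin\p$, the negative powers
stay bounded, so $A^kx\to0$ forces $x=0$ on that space.

\begin{lemma}\label{hom}
An integer matrix $J$ satisfies $JG(A)\subseteq G(B)$ if and only if
$JV_\p(A)\subseteq V_\p(B)$ for all $\p$. In particular, every solution lies in
$L$.
\end{lemma}

\begin{proof}
Suppose that $JG(A)\subseteq G(B)$, and let $x\in V_\p(A)$ and $c\in K$. Choose
$k$ such that $cA^kx$ is $\p$-integral. The columns of $JA^{-k}$ lie in $G(B)$,
so for all large $l$ the matrix $B^lJA^{-k}$ is integral, and hence $cB^lJx$ is
$\p$-integral. As $c$ is arbitrary, $B^lJx\to0$. By \eqref{stable},
$Jx\in V_\p(B)$.

Conversely, assume the inclusions. Let $g\in G(A)$, say $A^kg\in\Z^N$, and fix
$\p$. The characteristic polynomial of $A$ on $K^N/V_\p(A)$ has all its roots in
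$\OO\setminus\p$. It can thus be written $c-th(t)$, with
$c\in\OO\setminus\p$ and $h\in\OO[t]$. By Cayley--Hamilton, $h(A)A=c$ on the
quotient, so
\[
g=c^{-k}h(A)^kA^kg+y\qquad\text{with }y\in V_\p(A).
\]
The first term is $\p$-integral, and $B^lJy\to0$. Hence $B^lJg$ is
$\p$-integral for all large $l$. For all but finitely many $\p$ this is true
for every $l\ge0$. So $B^lJg\in\Z^N$ for large $l$, that is, $Jg\in G(B)$.
\end{proof}

Since $\bigcap_{\omega\in T}V_\omega=\bigoplus_{S\supseteq T}E_S$, an integer
matrix $J$ lies in $L$ if and only if
\begin{equation}\label{tri}
JE_T(A)\subseteq\bigoplus_{S\supseteq T}E_S(B)\qquad\text{for all }T.
\end{equation}
Suppose that the ordered groups are isomorphic. Then there are solutions in
both directions, and they are injective, so $\sum_{S\supseteq T}\dim E_S$ has
the same value for $A$ and for $B$. Downward induction over the finitely many
types that occur gives
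\begin{equation}\label{dim}
\dim E_T(A)=\dim E_T(B)\qquad\text{for all }T.
\end{equation}
\emph{From now on we assume this necessary condition}, and write $n_T$ for the
common dimension. Only types with $n_T>0$ will be considered.

Write $\rank_p$ for the rank of an integer matrix modulo a rational prime $p$.

\begin{proposition}\label{iso}
Let $m$ be a positive multiple of $\det A$. A matrix $J\in L$ is a solution if
and only if $\det J$ divides a power of $m$ and
\begin{equation}\label{rank}
\rank_p(B^NJ)=\rank_p(B^N)\qquad\text{for every rational prime }p\mid m.
\end{equation}
\end{proposition}

\begin{proof}
Modulo $p$, the matrices $B^k$ with $k\ge N$ all have the same kernel and the
same image. The statement about kernels shows that $y\in\Z^N$ lies in $pG(B)$
if and only if $B^Ny\equiv0\pmod p$. The statement about images shows that
$G(B)=\Z^N+pG(B)$. Indeed, given $g\in G(B)$, take $k\ge N$ with
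$B^kg\in B^N\Z^N$; then $B^kg\equiv B^ky\pmod p$ for some $y\in\Z^N$, and
$g-y\in pG(B)$. Thus $y\mapsto B^Ny$ identifies $G(B)/pG(B)$ with the column
space of $B^N$ modulo $p$.

By Lemma~\ref{hom} we may form $C=G(B)/JG(A)$. As also $G(A)=\Z^N+pG(A)$, the
image of $JG(A)$ in $G(B)/pG(B)$ corresponds to the column space of $B^NJ$
modulo $p$. So \eqref{rank} says precisely that $pC=C$ for every $p\mid m$.

If $J$ is a solution, then $C=0$, and \eqref{rank} holds. Moreover the columns
of $J^{-1}$ lie in $G(A)\subseteq\Z[1/m]^N$, so $\det J$ divides a power of
$m$.

Conversely, assume both conditions and put $d=\det J\ne0$. By \eqref{dim}, $J$
maps each $V_\p(A)$ onto $V_\p(B)$. Lemma~\ref{hom}, applied to the integer
matrix $dJ^{-1}$, gives $dG(B)\subseteq JG(A)$, so $dC=0$. But $dC=C$, because
every prime factor of $d$ divides $m$. Hence $C=0$.
\end{proof}

\section{Block coordinates}\label{Blo}

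For a type $T$, let $F_T\subseteq K$ be the fixed field of the stabilizer of
$T$ in $\Gamma$, and let $\OO_T$ be its ring of integers. Fix a set
$\mathcal T$ containing one type from each $\Gamma$-orbit.

The space $E_T(A)$ is the kernel of $f(A)$, where $f(t)$ is the product of the
factors $(t-\lambda)^N$ over the eigenvalues of type $T$. Since $f\in F_T[t]$,
this space has a basis in $\OO_T^N$. For $T\in\mathcal T$, let $P_T$ be a matrix
whose columns are such a basis, and put $P_{\sigma T}=\sigma P_T$. This is well
defined, because the stabilizer of $T$ fixes $P_T$. Define $Q_T$ in the same way
from $B$. Placing these matrices side by side, in one fixed order of increasing
$|T|$, gives invertible $N\times N$ matrices $P$ and $Q$ over $K$ with entries
in $\OO$.

\emph{Fix a positive multiple $m$ of $\det A$ such that $mP^{-1}$ and $mQ^{-1}$
have entries in $\OO$.} For $J\in M_N(K)$ put
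\[
\widehat J=mQ^{-1}JP,
\]
and divide $\widehat J$ into blocks $\widehat J_{S,T}$ of size $n_S\times n_T$.
Applying $\sigma$ to the identity $mJP_T=\sum_SQ_S\widehat J_{S,T}$ shows that
$\sigma\widehat J_{S,T}$ is the $(\sigma S,\sigma T)$ block of
$\widehat{\sigma J}$. Therefore
\begin{equation}\label{rat}
J\text{ is rational}\iff
\sigma\widehat J_{S,T}=\widehat J_{\sigma S,\sigma T}
\text{ for all }\sigma,S,T.
\end{equation}
For an integer matrix $J$, condition \eqref{tri} reads
\begin{equation}\label{zero}
J\in L\iff\widehat J_{S,T}=0\text{ whenever }S\not\supseteq T.
\end{equation}

So for $J\in L$ the matrix $\widehat J$ is block triangular with entries in
$\OO$, and $\widehat J_{T,T}$ has entries in $\OO_T$. Put
$\Delta_T(J)=\det\widehat J_{T,T}$. Then
$\Delta_{\sigma T}(J)=\sigma\Delta_T(J)$, and the product over all types is
\[
\prod_T\Delta_T(J)=\det(mQ^{-1})\cdot\det P\cdot\det J.
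\]
The first two factors on the right divide $m^N$ in $\OO$. Divisibility of
algebraic integers does not depend on the ambient field, so
\begin{equation}\label{det}
\det J\text{ divides a power of }m\iff
\text{each }\Delta_T(J),\ T\in\mathcal T,\text{ divides a power of }m.
\end{equation}

The diagonal blocks can be changed independently without disturbing $J$ modulo
$m$.

\begin{lemma}\label{change}
Let $J\in L$. For each $T\in\mathcal T$, let $X_T\in M_{n_T}(\OO_T)$ be
congruent to $\widehat J_{T,T}$ modulo $m^3$. Then there is $J'\in L$ with
$J'\equiv J\pmod m$ and $\widehat{J'}_{T,T}=X_T$ for all $T\in\mathcal T$.
\end{lemma}

\begin{proof}
Let $Y$ be the block diagonal matrix with
$Y_{\sigma T,\sigma T}=m^{-3}\sigma(X_T-\widehat J_{T,T})$ for
$T\in\mathcal T$ and $\sigma\in\Gamma$. The matrix $Z=QY(mP^{-1})$ has entries
in $\OO$, and $\widehat Z=m^2Y$. By \eqref{rat} it is rational, hence an integer
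matrix, and by \eqref{zero} it lies in $L$. Take $J'=J+mZ$.
\end{proof}

\section{Decidability by a congruence test}\label{Dec}

We need two facts about the ring of integers $R$ of a number field $F$. The
first turns a congruence for a determinant into an equality.

\begin{lemma}\label{lift}
Let $a$ be a positive integer, $X\in M_n(R)$ and $\delta\in R$. If
$\det X\equiv\delta\pmod{a^n}$, then there is $X'\in M_n(R)$ with
$X'\equiv X\pmod a$ and $\det X'=\delta$.
\end{lemma}

\begin{proof}
For $n=1$ take $X'=\delta$, so let $n\ge2$. The ring $R/a^nR$ is a product of
quotients of $R$ by prime powers. In each factor the ideals form a chain, so
some entry of any matrix divides all the others. Gaussian elimination therefore
diagonalizes $X$ in that factor by elementary row and column additions (three
additions perform an interchange up to sign). By the Chinese remainder theorem,
each addition lifts to one over $R$ which is trivial in the other factors. Thus
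there are $U,V\in\mathrm{SL}_n(R)$ and a diagonal $D\in M_n(R)$ with
$UXV\equiv D\pmod{a^n}$.

Write $\delta=\det D+a^nc$ with $c\in R$. Let $Y$ have the entry $1$ in the
positions $(i,i+1)$, the entry $(-1)^{n-1}c$ in position $(n,1)$, and zeros
elsewhere. Only the identity and one $n$-cycle contribute to $\det(D+aY)$, which
therefore equals $\det D+a^nc=\delta$. Take $X'=U^{-1}(D+aY)V^{-1}$.
\end{proof}

The second fact supplies the acceptable determinants. Its proof is the usual
reduction to a fundamental domain for the units.

\begin{lemma}\label{monoid}
Given $F$ and $m$, one can compute a finite set of generators for the
multiplicative monoid $\mathcal D$ of elements of $R$ dividing a power of $m$.
\end{lemma}

\begin{proof}
For $x\in F^\times$ put $\ell(x)=(\log|\iota x|)_\iota$, where $\iota$ runs
over the complex embeddings of $F$. Let $H$ be the space of real vectors
$(y_\iota)$ with $y_{\bar\iota}=y_\iota$ and $\sum y_\iota=0$, and let
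$r=\dim H$. Finiteness of the class number says that each prime of $R$ has a
principal positive power, and Dirichlet's theorem says that $\ell(R^\times)$
spans $H$. A search through $R$ will therefore find generators
$\pi_1,\dots,\pi_s$ of positive powers of the primes dividing $m$. It will also
find units $\varepsilon_1,\dots,\varepsilon_r$ such that the
$\ell(\varepsilon_j)$ form a basis of $H$: test more and more $r$-tuples, at
increasing precision, until an $r\times r$ minor is seen to be nonzero.

Let $\delta\in\mathcal D$. After dividing by the $\pi_i$ as often as possible,
we may assume that $\delta$ divides $\pi=\pi_1\cdots\pi_s$. Write
\[
\ell(\delta)=\frac{\log|\Nm\delta|}{[F:\Q]}\,(1,\dots,1)
+\sum_jt_j\,\ell(\varepsilon_j),
\]
where $\Nm$ is the norm to $\Q$. Multiplying by powers of the $\varepsilon_j$,
we may assume that $0\le t_j<1$. Then
$|\iota\delta|\le|\Nm\pi|\prod_j\max(1,|\iota\varepsilon_j|)$ for every
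$\iota$. This bounds the coefficients of the characteristic polynomial of
$\delta$, and so confines $\delta$ to a finite set that we can list. The
divisors of $\pi$ in this set, together with the $\pi_i$ and the
$\varepsilon_j^{\pm1}$, generate $\mathcal D$.
\end{proof}

Now put $b=m^{3N}$. Let $D_T\subseteq\OO_T/b\OO_T$ be the set of residues of
those elements of $\OO_T$ which divide a power of $m$.

\begin{proposition}\label{test}
Assume \eqref{dim}. The ordered groups $G(A)$ and $G(B)$ are isomorphic if and
only if some $J\in L$ satisfies both of the following conditions:
\begin{enumerate}
\item[(i)] $\rank_p(B^NJ)=\rank_p(B^N)$ for every rational prime $p\mid m$;
\item[(ii)] $\Delta_T(J)\bmod b$ lies in $D_T$ for every $T\in\mathcal T$.
\end{enumerate}
These conditions depend only on the class of $J$ in the finite group $L/bL$.
\end{proposition}

\begin{proof}
A solution satisfies (i) and (ii), by Proposition~\ref{iso} and \eqref{det}.

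Conversely, let $J\in L$ satisfy them. For $T\in\mathcal T$ choose
$\delta_T\in\OO_T$ dividing a power of $m$, with
$\Delta_T(J)\equiv\delta_T\pmod b$. Since $n_T\le N$, Lemma~\ref{lift} with
$a=m^3$ gives $X_T\equiv\widehat J_{T,T}\pmod{m^3}$ with $\det X_T=\delta_T$.
Lemma~\ref{change} then gives $J'\in L$ with $J'\equiv J\pmod m$ and
$\Delta_T(J')=\delta_T$. So $J'$ still satisfies (i), and by \eqref{det} its
determinant divides a power of $m$. By Proposition~\ref{iso}, $J'$ is a
solution.

The last assertion holds because $m\mid b$ and because
$J\mapsto\widehat J_{T,T}$ is an additive map from $L$ to $M_{n_T}(\OO_T)$.
\end{proof}

\begin{theorem}[Bratteli--Jorgensen--Kim--Roush]\label{main}
Given two primitive integer matrices, possibly singular and of different sizes,
one can decide algorithmically whether their stable AF-algebras, or
equivalently their ordered dimension groups, are isomorphic.
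\end{theorem}

\begin{proof}
The reduction in Section~\ref{Red} is integer linear algebra. The types are
found by factoring the eigenvalues in $\OO$ and applying $\Gamma$. If the ranks
differ or \eqref{dim} fails, the groups are not isomorphic. Otherwise, linear
algebra over the fields $F_T$ gives $P$, $Q$ and $m$. Expanded in a $\Q$-basis
of $K$, the equations \eqref{zero} become finitely many rational linear
equations in the entries of $J$, so we can compute a $\Z$-basis of $L$. Each
$D_T$ is the submonoid of the finite ring $\OO_T/b\OO_T$ generated by the
residues of the elements found in Lemma~\ref{monoid}, and so can be listed. It
remains to apply Proposition~\ref{test} to each class in $L/bL$.
\end{proof}

\section{The resulting algorithm}\label{Alg}

For reference we collect the steps.

\begin{enumerate}
\item[I.] Restrict each matrix to the integer vectors in its eventual range.
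Answer ``no'' if the new sizes differ.
\item[II.] Find the types of the eigenvalues. Answer ``no'' if \eqref{dim}
fails.
\item[III.] Compute $P$, $Q$, $m$, $b=m^{3N}$, and a $\Z$-basis
$J_1,\dots,J_e$ of $L$.
\item[IV.] List $D_T$ for each $T\in\mathcal T$.
\item[V.] Answer ``yes'' if one of the matrices $\sum c_iJ_i$ with
$0\le c_i<b$ satisfies (i) and (ii) of Proposition~\ref{test}, and ``no''
otherwise.
\end{enumerate}

\begin{example}
We apply the test to the pair in \cite[Example 9.6]{BJKR01}:
\[
A=\begin{pmatrix}65&7\\24&67\end{pmatrix},\qquad B=A^{\mathrm{tr}},\qquad
P=\begin{pmatrix}-7&1\\12&2\end{pmatrix},\qquad
Q=\begin{pmatrix}-2&12\\1&7\end{pmatrix}.
\]
The eigenvalues $53$ and $79$ have the types $\{(53),\mathrm{id}\}$ and
$\{(79)\}$, neither of which contains the other. We may take
$m=26\cdot53\cdot79$. The lattice $L$ consists of the matrices
$Q\diag(x,y)P^{-1}$ with $x,y\in\Z$ and $x\equiv3y\pmod{26}$, and the two block
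determinants are $mx$ and $my$. Condition (i) says that $x$ is prime to
$26\cdot79$ and $y$ is prime to $26\cdot53$. Condition (ii) then forces
$53x\equiv\pm53^i$ and $79y\equiv\pm79^j\pmod{13}$ for some $i,j$. Hence both
$x$ and $y$ are $\pm1$ modulo $13$, which contradicts $x\equiv3y$. So $A$ is not
$C^*$-equivalent to its transpose.
\end{example}

\section{Concluding remarks}

The proofs of Lemmas~\ref{change} and \ref{lift} are constructive, so a
positive answer comes with an explicit isomorphism. We make no claim of
efficiency, since step V may inspect as many as $m^{3N^3}$ matrices.

The order enters only through the copy of $\Gamma$ inside $\Omega$. If that
copy is deleted, along with the condition $v_BJ\in\R v_A$, the same proof
decides whether $G(A)$ and $G(B)$ are isomorphic as abstract groups, for any two
nonsingular integer matrices. These are the groups studied in
\cite{Sab22,Sab25}.

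\end{document}
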